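# On the endomorphisms of completed cohomology of non-arithmetic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a finite extension of $\mathbb Q_p$ and let $\Gamma$ be a cocompact lattice in $G=\mathrm{PGL}_2(F)$. We study the $G$-endomorphisms of $C(\Gamma\backslash G,\mathbb Z_p)$, or equivalently the $\Gamma$-invariant $p$-adic valued measures on $\Gamma\backslash G$. If $F\ne\mathbb Q_p$, we prove that for almost every free lattice of rank at least three the only endomorphisms are the scalars. If $F=\mathbb Q_p$, then for every lattice, arithmetic or not, the endomorphism ring is finite over a quotient of a product of Galois pseudodeformation rings, and this quotient has dimension at least three. So the $p$-adic valued analogue of Ratner's measure rigidity holds generically when $F\neq\mathbb Q_p$ and fails for every non-arithmetic lattice when $F=\mathbb Q_p$.

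## Introduction

Let $p$ be a prime, $F$ a finite extension of $\mathbb Q_p$ with residue field of order $q$, and $\Gamma$ a cocompact lattice in $G=\mathrm{PGL}_2(F)$. The completed cohomology of $\Gamma$ is the module $C(\Gamma\backslash G,\mathbb Z_p)$ of continuous functions, on which $G$ acts by right translation. Put
$$\mathcal H(\Gamma)=\mathrm{End}_{\mathbb Z_p[G]}\,C(\Gamma\backslash G,\mathbb Z_p).$$
Sending $T$ to the functional $f\mapsto (Tf)(1)$ identifies $\mathcal H(\Gamma)$ with the $\mathbb Z_p$-valued measures on $\Gamma\backslash G$ that are invariant under right translation by $\Gamma$. The finite $\Gamma$-orbits are the double cosets in the commensurator of $\Gamma$, and their counting measures are the Hecke operators. For a congruence lattice these operators generate a big Hecke algebra, which carries a family of Galois representations.

Two classical theorems describe the real valued situation. By Margulis [Ma, Ch. IX], there are infinitely many finite orbits if and only if $\Gamma$ is arithmetic. By Ratner [Ra] and Margulis–Tomanov [MT], an ergodic $\Gamma$-invariant probability measure on $\Gamma\backslash G$ is either carried by a finite orbit or invariant under an open subgroup of $G$. No non-zero $\mathbb Z_p$-valued measure is invariant under an open subgroup. This leads to the following question.

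**Question.** *Suppose that $\Gamma$ is not arithmetic. Is $\mathcal H(\Gamma)$ spanned by the finitely many Hecke operators?*

A positive answer would mean that a large algebra of endomorphisms of completed cohomology detects arithmeticity. We show that the answer depends on $F$.

Let $\mathcal R_r\subset G^r$ be the set of tuples that freely generate a cocompact lattice. It is open, and it is non-empty for every $r\geq 2$ such that $q-1$ divides $2(r-1)$. Every torsion-free cocompact lattice arises from such a tuple.

**Theorem A.** *Suppose that $F\ne\mathbb Q_p$ and $r\ge3$. For Haar-almost every tuple in $\mathcal R_r$, the lattice $\Gamma$ it generates satisfies $\mathcal H(\Gamma)=\mathbb Z_p$. Equivalently, the only $\Gamma$-invariant $\mathbb Z_p$-valued measures on $\Gamma\backslash G$ are the multiples of the Dirac measure at the identity coset.*

Rank two occurs only for $q\le3$. It has to be excluded, because the hyperelliptic involution then normalizes $\Gamma$.

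**Theorem B.** *Suppose that $F=\mathbb Q_p$, and let $\Gamma$ be any cocompact lattice. Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_p$. Then $\mathcal H(\Gamma)\otimes\mathcal O$ is a finite module over a central subring $\mathbb T$ with the following properties.*

1. *$\mathbb T$ is a finite product of local rings. Each factor is a quotient of a pseudodeformation ring, with cyclotomic determinant, of a two-dimensional mod $p$ representation of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$.*
2. *Each factor has Krull dimension at least $3$.*
3. *For every prime $\mathfrak p\subset\mathbb T$ not containing $p$, some non-zero element of $C(\Gamma\backslash G,\mathcal O)$ is killed by $\mathfrak p$.*

Both theorems hold for all $p$, including $p=2$.

**Corollary.** *The ring $\mathcal H(\Gamma)$ has infinite rank for every cocompact lattice $\Gamma\subset\mathrm{PGL}_2(F)$ if and only if $F=\mathbb Q_p$.*

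Theorem B settles the Question over $\mathbb Q_p$, where the answer is always negative. For other fields, Theorem A settles it outside a set of measure zero. We do not prove that the answer is positive for every non-arithmetic lattice. We also know of no place where the Question is stated as a conjecture, and of no earlier determination of $\mathcal H(\Gamma)$ for a non-arithmetic $\Gamma$.

The closest earlier results concern centres of categories. Ardakov–Schneider [AS] and Dotto [Do] showed that the centre of the category of all smooth mod $p$ representations comes from the centre of the group. Their result does not distinguish $\mathbb Q_p$ from other fields, and it does not bound the endomorphisms of a given representation. Paškūnas [Pa] and Paškūnas–Tung [PT] showed that the locally finite representations of $\mathrm{GL}_2(\mathbb Q_p)$ have a large centre.

Theorem B is a short deduction from [PT], using arguments known in arithmetic settings. The passage from a finitely generated faithful module to non-zero fibres is that of Tung [Tu] and Pan [Pan]. The dimension estimate follows the pattern of [GN].

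Most of the paper is devoted to Theorem A. Choose two distinct $p$-adic embeddings $\sigma_1,\sigma_2$ of $F$. For odd $k$, consider the space $H_k$ of $\Gamma$-invariant harmonic cocycles with values in $\mathrm{Sym}^k_{\sigma_1}\otimes\mathrm{Sym}^k_{\sigma_2}$. Differentiating the $U$-operator in the two weight directions gives endomorphisms $\mathcal L_1,\mathcal L_2$ of $H_k$ that commute with $\mathcal H(\Gamma)$. They are versions of Teitelbaum's $\mathcal L$-operator [Te], defined in the manner of Greenberg–Stevens [GS] and Bertolini–Darmon–Iovita [BDI].

**Theorem C.** *Suppose that $F\neq\mathbb Q_p$, that $r\ge3$, and that $k\geq 1$ is odd. For almost every lattice of rank $r$, only the scalars commute with both $\mathcal L_1$ and $\mathcal L_2$.*

To prove this we twist the lattice along the edges of its quotient graph. Then $\mathcal L_i$ becomes a meromorphic function of the twisting parameters plus a term linear in their logarithms. The logarithms behave as independent variables, so the problem reduces to one about local systems on a finite graph.

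By Theorem C, an element of $\mathcal H(\Gamma)$ acts by a scalar on each $H_k$. We then compare its rank on $H_k$, as $k\to\infty$, with its rank over an Iwasawa algebra. This step adapts the method of Fu [Fu].

Section 1 proves the rank comparison and Section 2 constructs the operators $\mathcal L_i$. Section 3 treats local systems on graphs, and Section 4 proves Theorem C. Theorems A and B are proved in Section 5.

## Notations

We write $\mathcal O_F$ for the ring of integers of $F$ and $\pi$ for a uniformizer. Let $K=\mathrm{PGL}_2(\mathcal O_F)$, and let $I\subset K$ consist of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\pi\mid b$. The element $w=\left(\begin{smallmatrix}0&\pi\\1&0\end{smallmatrix}\right)$ has order two in $G$ and normalizes $I$.

The coefficient field $E$ is a sufficiently large finite extension of $\mathbb Q_p$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. We put $\mathcal H=\mathcal H(\Gamma)\otimes\mathcal O$. We write $M$ for the module of $\mathcal O$-valued measures on $\Gamma\backslash G$. The logarithm on $\overline{\mathbb Q}_p^\times$ is normalized by $\log p=0$.

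The group $K_0=\exp(p^3\mathfrak{sl}_2(\mathcal O_F))$ is a uniform pro-$p$ group, and it embeds as an open subgroup of $I$. Hence $\Lambda=\mathcal O[[K_0]]$ is a local noetherian domain [DDMS, Ch. 7]. The rank of a $\Lambda$-module is its dimension after extending scalars to the skew field of fractions.

Until §5.2 we assume that $F\neq\mathbb Q_p$, and we fix distinct $\mathbb Q_p$-embeddings $\sigma_1,\sigma_2:F\to E$. For $x\in F$ we write $x_i=\sigma_i(x)$.

## 1. Preliminaries in representation theory

### 1.1. Weights

The character $(\sigma_1\sigma_2)^{-1}$ of $F^\times$ is trivial on $-1$. After enlarging $E$, it therefore has a continuous square root $\chi$.

Let $\Sigma\subset G$ be the monoid represented by the integral matrices $\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\pi\mid b$ and $d$ a unit. Let $k\ge1$ be odd. Then $\Sigma$ acts on the Tate algebra $\mathcal A=E\langle z_1,z_2\rangle$ by
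$$(\delta f)(z_1,z_2)=\chi(\det\delta)^k\prod_{i=1}^2(b_iz_i+d_i)^k\cdot f\Big(\frac{a_1z_1+c_1}{b_1z_1+d_1},\frac{a_2z_2+c_2}{b_2z_2+d_2}\Big).$$
This action is continuous for the operator norm, and $I$ acts by isometries.

Let $V=V_k\subset\mathcal A$ be the space of polynomials of degree at most $k$ in each variable. The same formula defines an action of $G$ on $V$. It factors through a homomorphism, independent of $k$, from $G$ to the $E$-points of
$$\mathrm{SO}_4=(\mathrm{SL}_2\times\mathrm{SL}_2)/\{\pm1\}.$$
As a representation of $\mathrm{SO}_4$, the space $V$ is $\mathrm{Sym}^k\otimes\mathrm{Sym}^k$. We fix an invariant non-degenerate symmetric form $\langle\ ,\ \rangle$ on it.

**Lemma 1.1.1.** *Every element of $w(K\smallsetminus I)$ lies in $\Sigma$ and has norm at most $|\pi|$ on $\mathcal A/V$.*

*Proof.* We have $w(K\smallsetminus I)=I\,\mathrm{diag}(\pi,1)\,I$. The matrix $\mathrm{diag}(\pi,1)$ multiplies $z_1^az_2^b$ by a scalar of absolute value $|\pi|^{a+b-k}$. A monomial outside $V$ has $a+b\ge k+1$. ∎

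For $i=1,2$ and $\delta\in\Sigma$, put
$$\ell_i(\delta)=\log\big(d_i^2/\sigma_i(\det\delta)\big)+2\log(1+b_iz_i/d_i)\in\mathcal A .$$
This is the logarithm of a factor of automorphy. Hence
$$f\mapsto(1+\epsilon\,\ell_i(\delta))\,\delta f\tag{1.1.2}$$
defines an action of $\Sigma$ on $\mathcal A[\epsilon]$, where $\epsilon^2=0$.

### 1.2. Ranks in large weight

Put $k_n=1+2p^n$. The next lemma is a variant of the estimate in [Fu] that allows small perturbations. Its second step is a special case of the faithfulness phenomenon studied in [AW], for which we give a direct proof.

**Lemma 1.2.1.** *Let $0\neq a\in\Lambda$ and $m\geq1$. There is an integer $j$ with the following property. For all large $n$ and all $B\in M_m(\Lambda)$, the kernel of $a\cdot1+\varpi^{j+1}B$ on $V_{k_n}^m$ has dimension $O(k_n)$, uniformly in $B$.*

*Proof.* **Step 1: an algebra of differential operators.** Let $\lambda$ be an indeterminate. In the Weyl algebra over $\mathcal O[\lambda]$, put
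$$x=p\partial_z,\qquad y=p(z^2\partial_z-\lambda z),\qquad h=pz\partial_z .$$
These satisfy
$$[h,x]=-px,\quad[h,y]=py,\quad yx=h(h-p\lambda-p),\quad xy=(h+p)(h-p\lambda).$$
The algebra $\mathcal D'$ they generate is thus free over $\mathcal O[\lambda]$ on the monomials $x^\alpha h^\beta$ and $y^\alpha h^\beta$. Its reduction modulo $\varpi$ is $S[\lambda]$, where
$$S=\mathbb F[x,y,h]/(xy-h^2).$$
Let $\mathcal D$ be the $\varpi$-adic completion of $\mathcal D'\otimes_{\mathcal O[\lambda]}\mathcal D'$, and put $\mathcal D_k=\mathcal D/(\lambda-k)$. Then $\mathcal D_k$ acts on $\mathcal A$. The ring $\mathcal D_k/\varpi=S\otimes_{\mathbb F}S$ is a domain of dimension $4$.

In each variable, the standard basis of $\mathfrak{sl}_2$ acts by $\partial_z$, $\lambda z-z^2\partial_z$ and $2z\partial_z-\lambda$, with $\lambda=k$. So $p^3\mathfrak{sl}_2(\mathcal O_F)$ maps into $p^2\mathcal D$. Exponentiating, and using the Campbell–Hausdorff formula, gives a continuous homomorphism $\Lambda\to\mathcal D$. Its specialization $\iota_k:\Lambda\to\mathcal D_k$ induces the action of §1.1.

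**Step 2: $\iota_1$ is injective.** Choose $\zeta\in\overline{\mathbb Z}_p$ of degree at least three over $\sigma_1(F)$. No non-trivial element of $\mathrm{PGL}_2(\sigma_1F)$ fixes $\zeta$. So the function
$$\theta(\delta)=\frac{a_1\zeta+c_1}{b_1\zeta+d_1}$$
is injective on $K_0$. By the $p$-adic Stone–Weierstrass theorem [Ka], the polynomials in $\theta$ are dense in $C(K_0,E(\zeta))$.

Suppose that $\iota_1(\mu)=0$. Applying $\mu$ to a polynomial $f(z_1)$ and evaluating at $(\zeta,0)$ gives
$$\int_{K_0}(b_1\zeta+d_1)\,d_2\,f(\theta(\delta))\,d\mu(\delta)=0.$$
The factor $(b_1\zeta+d_1)d_2$ vanishes nowhere, so $\mu=0$.

We may therefore write $\iota_1(a)=\varpi^ja'$, where the reduction $\bar a\in S\otimes S$ of $a'$ is non-zero. If $k\equiv1\pmod{\varpi^{j+1}}$, then $\iota_k(a)$ is also $\varpi^j$ times a lift of $\bar a$.

**Step 3: the image in $\mathrm{End}(V_k)$.** Let $R'$ be the image of $\mathcal D'$, at $\lambda=k$, in the endomorphisms of the polynomials in $z$ of degree at most $k$. By irreducibility, $R'$ is $\mathcal O$-free of rank $(k+1)^2$. For $0\le\alpha\le k+1$ it satisfies
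$$x^\alpha\prod_{i=\alpha}^k(h-pi)=0,\qquad y^\alpha\prod_{i=0}^{k-\alpha}(h-pi)=0 .$$
So $R'/\varpi$ is a quotient of $S/S_{>k}$, where $S_{>k}$ is the ideal of elements of degree greater than $k$. This ring has dimension $\sum_{i\le k}(2i+1)=(k+1)^2$, so the two are equal. Consequently the image $R$ of $\mathcal D_k$ is a lattice in $\mathrm{End}(V_k)$ with $R/\varpi=(S/S_{>k})^{\otimes2}$.

Now take $k=k_n$ with $n$ large. The matrix $\varpi^{-j}(a\cdot 1+\varpi^{j+1}B)$ acts on $R^m$ by left multiplication, and it reduces to multiplication by $\bar a$. So its nullity is at most $m\dim_{\mathbb F}R/(\varpi,\bar a)$. This is $O(k^3)$, because $R/(\varpi,\bar a)$ is spanned by the images of monomials of degree at most $2k$ from the ring $(S\otimes S)/\bar a$, which has dimension at most $3$.

As a left module, $R^m[1/p]$ is a sum of $(k+1)^2$ copies of $V_k^m$. Hence the nullity on $V_k^m$ is $O(k)$. ∎

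**Proposition 1.2.2.** *Let $L\supset K_0$ be a compact open subgroup of $G$, and let $\eta:L\to\{\pm1\}$ be a character trivial on $K_0$. Let $A$ be an endomorphism of a non-zero finite free $\mathcal O[[L]]$-module $N$. Put*
$$\rho=\frac{\operatorname{rank}_\Lambda A(N)}{\operatorname{rank}_\Lambda N},\qquad Y_n=\mathrm{Hom}_{\mathcal O[[L]]}(N,V_{k_n}\otimes\eta).$$

1. *We have $\operatorname{rank}(A\mid Y_n)/\dim Y_n\to\rho$.*
2. *If $\rho=1$ and $c_n\to0$ in $\mathcal O$, then $\dim\ker(A-c_n\mid Y_n)=o(\dim V_{k_n})$.*

*Proof.* We begin with (2). Since $Y_n\subset\mathrm{Hom}_\Lambda(N,V_{k_n})$, we may assume that $L=K_0$. Regard $A$ as a matrix acting on row vectors in $N$ and on column vectors in $Y_n$. Its cokernel on $N$ is torsion. So $BA=a\cdot1$ for some matrix $B$ and some $0\ne a\in\Lambda$. The kernel of $A-c_n$ lies in that of $a-c_nB$, and Lemma 1.2.1 applies. This also proves (1) when $\rho=1$.

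For the general case we use [AB, Theorem A]: if a compact $p$-adic analytic group $L$ has no non-trivial finite normal subgroup, then $\mathbb F[[L]]$ is prime. The hypothesis holds here, since the centralizer in $G$ of any open subgroup is trivial. Hence $\mathcal O[[L]]$ is a prime noetherian ring, and its Goldie quotient ring is simple artinian.

After replacing $A$ by a direct sum of copies of itself, it is equivalent over the quotient ring to $\mathrm{diag}(1,\dots,1,0,\dots,0)$. Clearing denominators gives
$$BAB'=\mathrm{diag}(b,\dots,b,0,\dots,0),$$
where $B$, $B'$ and $b$ are non-zero-divisors. Each of these is injective on the corresponding free module, so it has full $\Lambda$-rank. By the case already treated, each also has asymptotically full rank in weight $k_n$. Both sides of (1) therefore equal the proportion of non-zero diagonal entries. ∎

## 2. Automorphic forms on $\Gamma\backslash G$

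### 2.1. Parameters for lattices

Let $X$ be a finite connected $(q+1)$-regular graph, with loops and multiple edges allowed, whose fundamental group has rank $r$. Let $\mathcal E$ be its set of oriented edges. An edge $e$ has origin $o(e)$, target $t(e)$ and opposite $\bar e\neq e$. Fix an orientation $\mathcal E^+\subset\mathcal E$ and a base vertex $v_0$.

Let $\mathcal P\subset K^{\mathcal E}$ be the set of tuples $\kappa=(\kappa_e)$ such that, for each vertex $v$, the $\kappa_e$ with $o(e)=v$ represent $K/I$. It is compact and open, and we give it Haar measure. Put
$$g_e=\kappa_ew\kappa_{\bar e}^{-1},\qquad\text{so that}\quad g_{\bar e}=g_e^{-1}.$$

Send a path $e_1\cdots e_m$ starting at $v_0$ to $g_{e_1}\cdots g_{e_m}K$. This is a local isomorphism from the universal cover of $X$ to the Bruhat–Tits tree, hence an isomorphism. The products along closed paths therefore form a cocompact lattice $\Gamma_\kappa\cong\pi_1(X,v_0)$.

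For $\Gamma=\Gamma_\kappa$, let $x_v\in\Gamma\backslash G$ be the class of the product along a path from $v_0$ to $v$. Put $x_e=x_{o(e)}\kappa_e$. Then
$$\Gamma\backslash G=\coprod_vx_vK=\coprod_{e\in\mathcal E}x_eI,\qquad x_ew=x_{\bar e}.\tag{2.1.1}$$
Every compact subgroup of $G$ acts freely on $\Gamma\backslash G$.

Conversely, a torsion-free cocompact lattice acts on the tree freely and without inversions. Let $X$ be its quotient graph, and choose points $x_v,x_e$ satisfying (2.1.1). The equations $x_e=x_{o(e)}\kappa_e$ then define a tuple $\kappa$ such that the lattice is conjugate to $\Gamma_\kappa$.

**Lemma 2.1.2.** *Suppose that a conjugation-invariant property holds for $\Gamma_\kappa$, for every $X$ of rank $r$ and almost every $\kappa$. Then it holds for almost every tuple in $\mathcal R_r$.*

*Proof.* A basis of $\pi_1(X,v_0)$ gives a map $G\times\mathcal P\to G^r$, with the first factor acting by conjugation. The set $\mathcal R_r$ is the union of the images of these countably many maps.

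Each map is a submersion. For the basis attached to a spanning tree, this follows by varying $\kappa_e$ for the $r$ edges of $\mathcal E^+$ outside the tree. A change of basis is an analytic automorphism of $G^r$. Finally, a subset of the image of a submersion is null if its preimage is null. ∎

### 2.2. Harmonic cocycles

Let $\Gamma=\Gamma_\kappa$. For a compact open subgroup $L$ and a Banach representation $Y$ of $L$, put
$$\mathcal S_L(Y)=\{\phi\in C(\Gamma\backslash G,Y):\ \phi(xl)=l^{-1}\phi(x)\ \text{for all}\ l\in L\}.$$
An element $T\in\mathcal H$ acts on $C(\Gamma\backslash G,Y)=C(\Gamma\backslash G,E)\widehat\otimes Y$. It commutes with right translations and with bounded operators on $Y$. So it acts on $\mathcal S_L(Y)$, and commutes with every operator built from these two kinds.

The module $M$ is finite free over $\mathcal O[[L]]$. For finite-dimensional $Y$, integration gives an $\mathcal H$-equivariant identification
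$$\mathcal S_L(Y)=\mathrm{Hom}_{\mathcal O[[L]]}(M,Y).\tag{2.2.1}$$

The values $\phi_e=\phi(x_e)$ identify $\mathcal S_I(Y)$ with $Y^{\mathcal E}$. When $Y=V$ we also use the coordinates $c_e=\kappa_e\phi_e$, and the form $\sum_{e\in\mathcal E}\langle c_e,c'_e\rangle$. Put $C^0=\mathcal S_K(V)$, with coordinates $y_v=\phi(x_v)$. Define
$$(W\phi)(x)=w\phi(xw),\qquad(d^*\phi)(x)=\sum_{l\in K/I}l\,\phi(xl),$$
and let $d$ be the restriction of $1-W$ to $C^0\subset\mathcal S_I(V)$. In coordinates,
$$(Wc)_e=g_ec_{\bar e},\qquad(d^*c)_v=\sum_{o(e)=v}c_e,\qquad(dy)_e=y_{o(e)}-g_ey_{t(e)}.\tag{2.2.2}$$
The involution $W$ is self-adjoint. Put
$$C^1=\ker(W+1),\qquad H=H_k=C^1\cap\ker d^*,\qquad\Delta=d^*d .$$
The adjoint of $d:C^0\to C^1$ is $2d^*$.

We call $\kappa$ *regular* in weight $k$ if $\Delta$ is invertible. In that case there is an orthogonal, $\mathcal H$-stable decomposition
$$C^1=H\oplus dC^0,\tag{2.2.3}$$
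the map $d$ is injective, and $\dim H=(r-1)\dim V$. The orthogonal projection of $\mathcal S_I(V)$ onto $H$ is
$$P_0=\tfrac12(1-d\Delta^{-1}d^*)(1-W),$$
and it commutes with $\mathcal H$.

A scalar function $s$ on the unoriented edges acts on $C^1$ by multiplication. We put
$$N(s)=P_0\circ s|_H\in\mathrm{End}(H).$$

### 2.3. The $\mathcal L$-operators

Assume that $\kappa$ is regular. If $\Sigma$ acts on $Y$, define
$$(U\phi)(x)=\sum_{\delta\in w(K\smallsetminus I)/I}\delta\,\phi(x\delta)$$
on $\mathcal S_I(Y)$. By (2.1.1),
$$(U\phi)_e=\sum_{o(f)=t(e),\ f\ne\bar e}\delta_{ef}\,\phi_f,\qquad\delta_{ef}=w\kappa_{\bar e}^{-1}\kappa_f.\tag{2.3.1}$$

On $\mathcal S_I(V)$ we have $U=W(J-1)$, where $(Jc)_e=(d^*c)_{o(e)}$. The operators $W$ and $J-1$ are self-adjoint, and both act by $-1$ on $H$. Hence $U$ is the identity on $H$, and $P_0U=P_0$.

The next lemma is the usual small slope argument; compare [PS].

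**Lemma 2.3.2.** *There is a unique continuous linear map $P:\mathcal S_I(\mathcal A)\to H$ that extends $P_0$ and satisfies $PU=P$. It commutes with $\mathcal H$.*

*Proof.* Let $\mathrm{pr}:\mathcal A^{\mathcal E}\to V^{\mathcal E}$ be truncation. Let $\bar U$ be the operator $(1-\mathrm{pr})U$ on $\ker\mathrm{pr}$. By Lemma 1.1.1, $\|\bar U\|\le|\pi|$.

The map $P_0\,\mathrm{pr}\,(U-1)$ kills $\mathcal S_I(V)$. So $P_0\,\mathrm{pr}\,U^m$ converges, as $m\to\infty$, to
$$P=P_0\,\mathrm{pr}+P_0\,\mathrm{pr}\,(U-1)\sum_{m\ge0}\bar U^m(1-\mathrm{pr}).\tag{2.3.3}$$
This limit has the required properties.

A continuous $U$-invariant linear map that kills $\mathcal S_I(V)$ is zero, again because $\|\bar U\|<1$. This proves uniqueness. Applied to $PT-TP$, it also proves the last assertion. ∎

Give $\mathcal A[\epsilon]$ the action (1.1.2). On $\mathcal S_I(\mathcal A[\epsilon])=\mathcal A^{\mathcal E}[\epsilon]$, the $U$-operator is $U+\epsilon U_i$, where $U_i$ has entries $\ell_i(\delta_{ef})\delta_{ef}$. We define
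$$\mathcal L_i=P\,U_i|_H\in\mathrm{End}(H).$$

**Proposition 2.3.4.** *The operators $\mathcal L_1$ and $\mathcal L_2$ commute with $\mathcal H$.*

*Proof.* An element $T\in\mathcal H$ acts on $\mathcal A^{\mathcal E}[\epsilon]$ as $T+\epsilon T_i$, for some operator $T_i$. Since it commutes with $U+\epsilon U_i$,
$$TU_i-U_iT=UT_i-T_iU.$$
Restrict this identity to $H$ and apply $P$. The right side vanishes, because $PU=P$ and $U|_H=1$. The left side becomes $T\mathcal L_i-\mathcal L_iT$. ∎

## 3. Local systems on graphs

This section is algebraic, and we work over $\mathbb C\cong\overline E$. A statement holds for a *general* point if it holds on a non-empty Zariski open set. We keep $k$ odd and assume that $r\geq3$.

### 3.1. Three generators

For $\gamma_j\in\mathrm{SO}_4$, put $D_j=2-\gamma_j-\gamma_j^{-1}\in\mathrm{End}(V)$.

**Lemma 3.1.1.** *For general $\gamma_1,\gamma_2,\gamma_3$, the following hold.*

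1. *Each $D_j$ is invertible.*
2. *The form $\det(x_1D_1+x_2D_2+x_3D_3)$ is non-zero and squarefree.*
3. *Only the scalars commute with both $D_1^{-1}D_2$ and $D_1^{-1}D_3$.*

*Proof.* The weights of $V$ are the pairs $\mu=(\mu_1,\mu_2)$ of odd integers with $|\mu_i|\le k$, each with multiplicity one. None of them is zero, which gives (1). Conditions (2) and (3) are open on the locus where $D_1$ is invertible. So it suffices to find an example of each.

Let $\omega$ be the image of $(\omega_0,\omega_0)$, where $\omega_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It has order two and exchanges the weights $\mu$ and $-\mu$. If $v_\mu$ is a weight vector, put $v_\mu^\pm=v_\mu\pm\omega v_\mu$. As $\mu$ runs over the weights up to sign, these vectors form a basis of $V$.

Take $\gamma_3=\omega$, and take $\gamma_1,\gamma_2$ general in the diagonal torus. For $j=1,2$, the operator $D_j$ acts on $v_\mu^\pm$ by
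$$d_j(\mu)=2-\mu(\gamma_j)-\mu(\gamma_j)^{-1}\neq0.$$
The functions $2-\mu-\mu^{-1}$ on the torus are pairwise non-proportional as $\mu$ runs over the weights up to sign. So each of $d_1$, $d_2$ and $d_2/d_1$ separates the weights up to sign. The operator $D_3$ is $0$ on $v_\mu^+$ and $4$ on $v_\mu^-$.

The determinant in (2) is therefore
$$\prod_{\pm\mu}\big(d_1(\mu)x_1+d_2(\mu)x_2\big)\big(d_1(\mu)x_1+d_2(\mu)x_2+4x_3\big).$$
Its factors are pairwise non-proportional, which proves (2).

For (3), replace $\gamma_2$ by $e^{t\xi}\gamma_2e^{-t\xi}$, with $\xi\in\mathfrak{so}_4$ general and $t$ a formal variable. Put $A(t)=D_1^{-1}D_2(t)$ and $B=D_1^{-1}D_3$. Suppose that their commutant over $\mathbb C((t))$ has dimension at least two. Intersect it with $\mathrm{End}(V)[[t]]$ and reduce modulo $t$. Since $[A(0),B]=0$, we obtain a non-scalar $Z$ commuting with $A(0)$, with $B$, and with
$$C=[A'(0),B]=\big[D_1^{-1}[\xi,D_2],\,B\big].$$
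The pairs of eigenvalues of $(A(0),B)$ on our basis are distinct. Hence $Z$ is diagonal.

Let $\mu$ and $\nu=\mu+\alpha$ be weights, with $\alpha$ a root. Then $\nu\ne\pm\mu$ and $\alpha-\mu\ne\pm\nu$. So the root vector for $\alpha$ has a non-zero matrix entry from each $v_\mu^\pm$ to each $v_\nu^\pm$. The same is then true of the general element $\xi$.

The corresponding entry of $C$ is that of $\xi$, multiplied by
$$d_1(\nu)^{-1}\big(d_2(\mu)-d_2(\nu)\big)$$
and by the difference of the two eigenvalues of $B$. It is non-zero unless both signs are $+$. These non-zero entries connect all the vectors $v_\mu^-$ to one another, and they connect each $v_\mu^+$ to some $v_\nu^-$. A diagonal matrix commuting with $C$ is therefore scalar, a contradiction. ∎

### 3.2. The edge operators

Formulas (2.2.2) define $\Delta$, $H$ and $N(s)$ for any tuple $(g_e)\in\mathrm{SO}_4^{\mathcal E^+}$, where we set $g_{\bar e}=g_e^{-1}$.

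**Proposition 3.2.1.** *For a general tuple $(g_e)$, the operator $\Delta$ is invertible, and there are functions $s_1,s_2$ such that only the scalars commute with both $N(s_1)$ and $N(s_2)$.*

*Proof.* Choose a spanning tree, and let $e_1,\dots,e_r\in\mathcal E^+$ be the remaining edges. After changing frames at the vertices, we may assume that $g_e=1$ on the tree. Put $\gamma_j=g_{e_j}$. The resulting morphism $\mathrm{SO}_4^{\mathcal E^+}\to\mathrm{SO}_4^r$ is surjective, so we may take the $\gamma_j$ to be general.

**Step 1: $\Delta$ is invertible.** One example suffices. Let the $\gamma_j$ generate a dense subgroup of the compact real form of $\mathrm{SO}_4$. This group preserves a real structure on $V$ on which the form is definite. Then $\ker\Delta=\ker d$ is the space of invariants of $V$, which is zero.

Define forms on $H$ by
$$Q_s(c,c')=\sum_{e\in\mathcal E^+}s(e)\langle c_e,c'_e\rangle .$$
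Write $\mathbf 1$ for the constant function. Then $Q_{\mathbf 1}$ is non-degenerate, and $Q_s(c,c')=Q_{\mathbf 1}(N(s)c,c')$.

A harmonic cocycle is determined by its values on the $e_j$. The only condition on these values is the sum of the vertex equations, namely $\sum_j(1-\gamma_j^{-1})c_{e_j}=0$. Put $y_j=(1-\gamma_j^{-1})c_{e_j}$. Since the $D_j$ are invertible, we obtain
$$H\cong\Big\{y\in V^r:\sum_jy_j=0\Big\},\qquad\langle c_{e_j},c'_{e_j}\rangle=\langle D_j^{-1}y_j,y'_j\rangle.\tag{3.2.2}$$

**Step 2: some $N(s_1)$ has distinct eigenvalues.** We claim that the homogeneous polynomial $\Psi(s)=\det Q_s$ is squarefree. It suffices to show that its restriction to the functions vanishing on the tree is non-zero and squarefree.

Put $m=\dim V$ and $\Theta(x)=\det(\sum_jx_jD_j)$. By (3.2.2) and Jacobi's formula for complementary minors, the restriction is a non-zero constant times
$$\prod_js(e_j)^m\cdot\Theta\big(s(e_1)^{-1},\dots,s(e_r)^{-1}\big).$$
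The form $\Theta$ is squarefree, as one sees by setting $x_j=0$ for $j>3$ and using Lemma 3.1.1(2). It contains each monomial $x_j^m$, so no $s(e_j)$ divides the displayed polynomial. This proves the claim.

Since $\Psi(\mathbf 1)\ne0$, a general line through $\mathbf 1$ meets the reduced projective hypersurface $\Psi=0$ in distinct points. The characteristic polynomial of $N(s)$ is $\Psi(\lambda\mathbf 1-s)/\Psi(\mathbf 1)$. So $N(s_1)$ has distinct eigenvalues for general $s_1$.

**Step 3: only the scalars commute with all the $N(s)$.** Let $Z$ commute with all of them, and let $Z^*$ be its adjoint for $Q_{\mathbf 1}$. Taking for $s$ the characteristic function of $e_j$ gives
$$\langle D_j^{-1}(Zy)_j,y_j'\rangle=\langle D_j^{-1}y_j,(Z^*y')_j\rangle .$$
The map $y\mapsto y_j$ is surjective. So $(Zy)_j=Z_jy_j$ for some $Z_j\in\mathrm{End}(V)$. Since $\sum_j Z_jy_j=0$ whenever $\sum_j y_j=0$, the $Z_j$ all equal one operator $Z_0$. In the same way, $Z^*$ acts on each coordinate by a single operator, whose adjoint we call $Z'$.

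The displayed identity now says that $Z_0=D_jZ'D_j^{-1}$ for all $j$. Thus $Z'$ commutes with $D_1^{-1}D_2$ and $D_1^{-1}D_3$. By Lemma 3.1.1(3) it is scalar, and so is $Z$.

**Step 4: choice of $s_2$.** Use an eigenbasis of $N(s_1)$. Each matrix entry of $N(s)$ is a linear form in $s$. Choose $s_2$ outside the kernels of those forms that are non-zero. An operator commuting with $N(s_1)$ is diagonal. If it also commutes with $N(s_2)$, then it commutes with every $N(s)$, and Step 3 applies. ∎

## 4. Variation of the $\mathcal L$-operators

### 4.1. Independence of logarithms

We use two elementary facts.

- The image of $(\sigma_1,\sigma_2):F\to E^2$ spans $E^2$. So a convergent power series in $2m$ variables that vanishes on the image of a neighbourhood of $0\in F^m$ is zero.
- If a locally $\mathbb Q_p$-analytic function vanishes identically on no non-empty open set, then its zero set is null.

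Put
$$R=E\langle u_{e,i}^{\pm1}:\ e\in\mathcal E^+,\ i=1,2\rangle,$$
and let $S_{e,i}$ be further indeterminates.

**Lemma 4.1.1.** *Let $0\ne\Phi\in R[S_{e,i}]$. Then $\Phi(\sigma_iu_e,\log\sigma_iu_e)\neq0$ for almost all $u\in(\mathcal O_F^\times)^{\mathcal E^+}$.*

*Proof.* Otherwise this function vanishes near some point, with image $a\in(\mathcal O^\times)^{2|\mathcal E^+|}$. The function $v\mapsto\Phi(av,\log a+\log v)$ is rigid analytic on the open polydisc $|v-1|<1$. By the first fact, applied in exponential coordinates, it vanishes identically.

Fix $v$, and multiply its coordinates by arbitrary $p$-power roots of unity. This does not change $\log v$. So the Tate series $\Phi(\,\cdot\,,\log av)$ vanishes on a product of infinite sets.

A non-zero element of $\mathbb C_p\langle u^{\pm1}\rangle$ has finitely many zeros. By induction on the number of variables, $\Phi(\,\cdot\,,\log av)=0$. As $v$ varies, $\log av$ fills an open set. Hence $\Phi=0$, a contradiction. ∎

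### 4.2. Twisting along edges

For $u\in(\mathcal O_F^\times)^{\mathcal E^+}$, put $t_e=\mathrm{diag}(u_e,u_e^{-1})$ if $e\in\mathcal E^+$, and $t_e=1$ otherwise. Then $\kappa u=(\kappa_et_e)$ defines a measure-preserving action on $\mathcal P$. We use the coordinates $\phi_e$ to regard all the operators attached to $\kappa u$ as acting on the fixed spaces $V^{\mathcal E}$ and $\mathcal A^{\mathcal E}$.

**Proposition 4.2.1.** *Let $\kappa$ be regular. There is an element $D\in R$, non-zero at $u=1$, whose value at $u_{e,i}=\sigma_iu_e$ is the determinant of $\Delta$ for $\kappa u$. Where $D\ne0$, the operators for $\kappa u$ satisfy*
$$\mathcal L_iP_0=A_i-2P_0\,s_i\,P_0,\qquad s_i(e)=\log\sigma_iu_e ,$$
*and both $P_0$ and $A_i$ are specializations of matrices over $R[1/D]$.*

*Proof.* For $e\in\mathcal E^+$, the element $t_e$ acts on $\mathcal A$ by
$$f\mapsto(u_{e,1}u_{e,2})^{-k}f(u_{e,1}^2z_1,u_{e,2}^2z_2).$$
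This formula defines an isometry of $\mathcal A\widehat\otimes R$ that commutes with truncation. So $W$, $d$ and $d^*$ are defined over $R$. We take $D=\det\Delta$. Then $P_0$ is defined over $R[1/D]$.

Since $wt_e^{-1}=t_ew$, the twist replaces $\delta_{ef}$ by $t_{\bar e}\delta_{ef}t_f$. Thus $U$ is defined over $R$, and the bound $\|\bar U\|\le|\pi|$ holds over $R$. By (2.3.3), the map $P$ is defined over $R[1/D]$.

Let $L_i$ multiply the $e$-component by $\log\sigma_iu_e$ if $e\in\mathcal E^+$, and by $0$ otherwise. Let $\bar L_i$ be the same operator with $e$ and $\bar e$ exchanged, so that $L_i+\bar L_i=s_i$. We have $\ell_i(t_e)=-2\log\sigma_iu_e$ for $e\in\mathcal E^+$. Because (1.1.2) is an action,
$$U_i=U_i^0-2(\bar L_iU+UL_i),$$
where $U_i^0$ has entries $t_{\bar e}\circ(\ell_i(\delta_{ef})\delta_{ef})\circ t_f$ and is defined over $R$.

Now use $PU=P$ and $UP_0=P_0$. This gives the formula with $A_i=PU_i^0P_0$. ∎

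*Proof of Theorem C.* Call $\kappa$ *good* if it is regular and only the scalars commute with both $\mathcal L_i$. For regular $\kappa$, this means that the linear system
$$Z=P_0ZP_0,\qquad[Z,\mathcal L_1P_0]=[Z,\mathcal L_2P_0]=0\tag{4.2.2}$$
in $Z\in\mathrm{End}(V^{\mathcal E})$ has a solution space of dimension one, the least possible. By (2.3.1) and (2.3.3), the coefficients depend continuously on $\kappa$. So the good set is open.

A non-zero regular function on $\mathrm{SO}_4^{\mathcal E^+}$ pulls back to a locally analytic function on $\mathcal P$. This function vanishes identically on no open set. To see this, replace $\kappa_e$ by $\exp(\xi_e)\kappa_e$ for $e\in\mathcal E^+$ and small $\xi_e\in\mathfrak{sl}_2(F)$, and use the first fact of §4.1. Therefore almost every $\kappa$ satisfies the conclusion of Proposition 3.2.1. Fix such a $\kappa$, with corresponding functions $s_1^0,s_2^0$.

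In (4.2.2), replace $\mathcal L_iP_0$ by $A_i-2P_0S_iP_0$, where $S_i=(S_{e,i})_e$. We obtain a linear system over $R[1/D][S_{e,i}]$.

Specialize it at $u=1$ and $S_i=\tau^{-1}s_i^0$, for a non-zero scalar $\tau$. Up to scaling, the two operators on $H$ become
$$N(s_i^0)-\tfrac{\tau}{2}A_i\qquad(i=1,2).$$
At $\tau=0$ their commutant consists of scalars. So the same holds for all but finitely many $\tau$.

It follows that the system has a non-zero minor whose size is one less than the number of unknowns. Clear denominators in this minor, multiply by $D$, and apply Lemma 4.1.1. By Proposition 4.2.1, the tuple $\kappa u$ is good for almost all $u$.

Since the twisting action preserves the measure, Fubini's theorem shows that almost every $\kappa\in\mathcal P$ is good. ∎

## 5. Main results

### 5.1. The case $F\neq\mathbb Q_p$

*Proof of Theorem A.* By Lemma 2.1.2 and the proof of Theorem C, it suffices to treat $\Gamma=\Gamma_\kappa$ when $\kappa$ is good in every weight $k_n$.

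Let $T\in\mathcal H$. By Proposition 2.3.4, it acts on $H_{k_n}$ by a scalar $c_n\in E$. It preserves a lattice in $\mathcal S_I(V_{k_n})$, so $c_n\in\mathcal O$. After passing to a subsequence and subtracting a scalar from $T$, we may assume that $c_n\to0$. We must show that $T=0$.

Let $\rho$ be the $\Lambda$-rank of the image of $T$ on $M$, divided by the $\Lambda$-rank of $M$. Let $\tilde I=\langle I,w\rangle$, and let $\eta$ be the non-trivial character of $\tilde I/I$. Then $C^1=\mathcal S_{\tilde I}(V\otimes\eta)$ and $C^0=\mathcal S_K(V)$.

By (2.2.1) and Proposition 1.2.2(1), the rank of $T$ on each of these two spaces, divided by the dimension, tends to $\rho$. The decomposition (2.2.3) is $T$-stable, and $\dim H=(r-1)\dim V$. So
$$\frac{\operatorname{rank}(T\mid H_{k_n})}{\dim H_{k_n}}\longrightarrow\rho.\tag{5.1.1}$$

The kernel of $T-c_n$ on $C^1$ contains $H_{k_n}$. Hence Proposition 1.2.2(2) rules out $\rho=1$. The left side of (5.1.1) is always $0$ or $1$, because $T$ acts by a scalar. Therefore $\rho=0$. As $M$ is torsion-free over $\Lambda$, we conclude that $T=0$.

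Thus $\mathcal H=\mathcal O$, and so $\mathcal H(\Gamma)=\mathbb Z_p$. ∎

### 5.2. The case $F=\mathbb Q_p$

Let $\mathfrak C$ be the category of Pontryagin duals of smooth, locally finite representations of $\mathrm{PGL}_2(\mathbb Q_p)$ on $\mathcal O$-torsion modules. We use the following results, which hold for all $p$.

**(a)** An admissible smooth representation is locally finite [Em2, Theorem 2.3.8].

**(b)** The category $\mathfrak C$ is a product of blocks $\mathfrak C_{\mathfrak B}$. Let $P_{\mathfrak B}$ be a projective envelope of the sum of the irreducible objects of a block, and put $E_{\mathfrak B}=\mathrm{End}(P_{\mathfrak B})$. Then $\mathrm{Hom}(P_{\mathfrak B},-)$ is an equivalence from the block to the pseudocompact $E_{\mathfrak B}$-modules.

After a finite extension of $E$, a block splits into finitely many blocks attached to two-dimensional semisimple mod $p$ representations of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. For such a block, let $R_{\mathfrak B}$ be the pseudodeformation ring with cyclotomic determinant. It is a complete local noetherian ring that maps to the centre of the block, and $E_{\mathfrak B}$ is a finite $R_{\mathfrak B}$-module [PT, Theorems 1.1–1.3].

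**(c)** Let $\tau$ be an absolutely irreducible admissible $\mathbb F$-representation, and let $\tau_0\neq0$ be a finite-dimensional $K$-stable subspace. Let $\tau^+$ be the span of the translates of $\tau_0$ under $\left(\begin{smallmatrix}p^{\mathbb N}&\mathbb Z_p\\0&1\end{smallmatrix}\right)$. Then $(\tau^+)^\vee$ is finitely generated over the Iwasawa algebra of $\left(\begin{smallmatrix}1&\mathbb Z_p\\0&1\end{smallmatrix}\right)$. This is the finiteness theorem underlying Colmez's functor; see [Co, §IV.2] and [Em1, §4].

Let $\mathfrak m$ be the maximal ideal of $\Lambda$.

**Lemma 5.2.1.** *If $N\in\mathfrak C$ has finite length, then $N/\mathfrak m^nN$ has length $O(n)$.*

*Proof.* By dévissage and extension of scalars, we may assume that $N=\tau^\vee$ with $\tau$ as in (c).

The translates defining $\tau^+$ are indexed by the vertices of a half-tree. Let $\tau^-$ be the corresponding span for the complementary half-tree. Both subspaces are $K_0$-stable, and $\tau=\tau^++\tau^-$. So $N$ is an extension of $(\tau^+)^\vee$ by a submodule of $(\tau^-)^\vee$.

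The space $\tau^-$ is a translate of $\tau^+$. By (c), each of the two pieces of $N$ is therefore finite over the Iwasawa algebra of a subgroup of $K_0$ isomorphic to $\mathbb Z_p$. The bound follows. ∎

*Proof of Theorem B.* The torsion-free group $K_0$ acts freely on $\Gamma\backslash G$, so $M$ is finite free over $\Lambda$. Its Pontryagin dual $C(\Gamma\backslash G,E/\mathcal O)$ is therefore admissible. By (a), $M$ lies in $\mathfrak C$, and $\mathcal H^{\mathrm{op}}=\mathrm{End}_{\mathfrak C}(M)$.

Every irreducible subrepresentation of the dual has a non-zero $K_0$-fixed vector. So $M$ has cosocle of finite length. After enlarging $E$, we can write $M=\bigoplus M_{\mathfrak B}$, a finite sum over blocks as in (b). Each $M_{\mathfrak B}$ is a non-zero quotient of a finite power of $P_{\mathfrak B}$.

By (b), the module $m_{\mathfrak B}=\mathrm{Hom}(P_{\mathfrak B},M_{\mathfrak B})$ is finitely generated over $R_{\mathfrak B}$. Hence so is
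$$\mathrm{End}_{\mathfrak C}(M_{\mathfrak B})=\mathrm{End}_{E_{\mathfrak B}}(m_{\mathfrak B}).$$
Let $\mathbb T_{\mathfrak B}$ be the image of $R_{\mathfrak B}$ in this ring, and put $\mathbb T=\prod\mathbb T_{\mathfrak B}$. This proves the finiteness assertion and (1).

For (2), fix $\mathfrak B$ and put $d=\dim\mathbb T_{\mathfrak B}$. The module $M_{\mathfrak B}/\mathfrak mM_{\mathfrak B}$ is finite. So there is an ideal $J\subset\mathbb T_{\mathfrak B}$, generated by a system of parameters, such that $JM_{\mathfrak B}\subset\mathfrak mM_{\mathfrak B}$. It follows that $J^nM_{\mathfrak B}\subset\mathfrak m^nM_{\mathfrak B}$ for all $n$.

Since $m_{\mathfrak B}/Jm_{\mathfrak B}$ is finite, the object $N=M_{\mathfrak B}/JM_{\mathfrak B}$ has finite length in $\mathfrak C$. The module $M_{\mathfrak B}/J^nM_{\mathfrak B}$ has a filtration with at most $n^d$ graded pieces, each a quotient of $N$. Lemma 5.2.1 gives
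$$\operatorname{length}(M_{\mathfrak B}/\mathfrak m^nM_{\mathfrak B})\le n^d\operatorname{length}(N/\mathfrak m^nN)=O(n^{d+1}).$$
On the other hand, $M_{\mathfrak B}$ is a non-zero free $\Lambda$-module, and $K_0$ has dimension three. So the left side grows like $n^4$. Hence $d\ge3$.

For (3), we may regard $\mathfrak p$ as a prime of some $\mathbb T_{\mathfrak B}$. The module $m_{\mathfrak B}$ is faithful and finitely generated over this ring. By Nakayama's lemma, its fibre at $\mathfrak p$ is non-zero.

So no power of $p$ kills $m_{\mathfrak B}/\mathfrak pm_{\mathfrak B}$. By the equivalence in (b), the same holds for $M_{\mathfrak B}/\mathfrak pM_{\mathfrak B}$. This is a finitely generated $\Lambda$-module, so it has a non-zero compact $\mathcal O$-torsion-free quotient. A non-zero continuous functional on that quotient is an element of $C(\Gamma\backslash G,\mathcal O)$ killed by $\mathfrak p$. ∎

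*Proof of the Corollary.* If $F=\mathbb Q_p$, the ring $\mathbb T$ is $\mathcal O$-torsion-free of dimension at least three, so $\mathcal H(\Gamma)$ has infinite rank. If $F\ne\mathbb Q_p$, apply Theorem A with any $r\ge3$ such that $q-1$ divides $2(r-1)$. ∎

## References

[AB] K. Ardakov and K. A. Brown, *Primeness, semiprimeness and localisation in Iwasawa algebras*, Trans. Amer. Math. Soc. 359 (2007).

[AS] K. Ardakov and P. Schneider, *The Bernstein center in natural characteristic*, Proc. Steklov Inst. Math. 320 (2023).

[AW] K. Ardakov and S. Wadsley, *Verma modules for Iwasawa algebras are faithful*, Münster J. Math. 7 (2014).

[BDI] M. Bertolini, H. Darmon and A. Iovita, *Families of automorphic forms on definite quaternion algebras and Teitelbaum's conjecture*, Astérisque 331 (2010).

[Co] P. Colmez, *Représentations de $\mathrm{GL}_2(\mathbf Q_p)$ et $(\varphi,\Gamma)$-modules*, Astérisque 330 (2010).

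[DDMS] J. Dixon, M. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[Do] A. Dotto, *Mod $p$ Bernstein centres of $p$-adic groups*, preprint, 2021.

[Em1] M. Emerton, *On a class of coherent rings, with applications to the smooth representation theory of $\mathrm{GL}_2(\mathbb Q_p)$ in characteristic $p$*, preprint, 2008.

[Em2] M. Emerton, *Ordinary parts of admissible representations of $p$-adic reductive groups I*, Astérisque 331 (2010).

[Fu] W. Fu, *Sharp bounds on multiplicities of Bianchi modular forms*, Ann. of Math. 200 (2024).

[GN] T. Gee and J. Newton, *Patching and the completed homology of locally symmetric spaces*, J. Inst. Math. Jussieu 21 (2022).

[GS] R. Greenberg and G. Stevens, *$p$-adic $L$-functions and $p$-adic periods of modular forms*, Invent. Math. 111 (1993).

[Ka] I. Kaplansky, *The Weierstrass theorem in fields with valuations*, Proc. Amer. Math. Soc. 1 (1950).

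[Ma] G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.

[MT] G. A. Margulis and G. M. Tomanov, *Invariant measures for actions of unipotent groups over local fields on homogeneous spaces*, Invent. Math. 116 (1994).

[Pa] V. Paškūnas, *The image of Colmez's Montreal functor*, Publ. Math. IHÉS 118 (2013).

[Pan] L. Pan, *The Fontaine–Mazur conjecture in the residually reducible case*, J. Amer. Math. Soc. 35 (2022).

[PS] R. Pollack and G. Stevens, *Overconvergent modular symbols and $p$-adic $L$-functions*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[PT] V. Paškūnas and S.-N. Tung, *Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$*, Forum Math. Sigma 9 (2021); arXiv:2104.08948.

[Ra] M. Ratner, *Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups*, Duke Math. J. 77 (1995).

[Te] J. Teitelbaum, *Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel*, Invent. Math. 101 (1990).

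[Tu] S.-N. Tung, *On the modularity of 2-adic potentially semi-stable deformation rings*, Math. Z. 298 (2021).
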